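\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\wh}{\widehat}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1.} \emph{#2}\par\smallskip}

\begin{document}

\title{Morse theory for symplectic cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a strong symplectic cobordism with rational relative class, of any dimension $2n\geq 4$, becomes Weinstein once we delete a suitable symplectic divisor disjoint from its concave end. If the rest of the boundary is arbitrary rather than convex, the same is true up to an arbitrarily small retraction of that boundary. We deduce a characterization of the strong cobordism relation, and of strong fillability, in terms of Weinstein handles. We also describe all symplectic caps, and show that every closed exact Lagrangian in a Liouville domain is regular in the complement of a divisor.
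\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Handle decompositions in contact and symplectic topology}

Eliashberg and Gromov \cite{EG91} proposed to study contact and symplectic manifolds through Morse functions whose gradient-like flows respect the structure. On the contact side this is always possible. Giroux \cite{Gi02} found such a function on every closed contact manifold. Breen, Christian, Honda and Huang \cite{BCHH} gave a Morse-theoretic proof, by showing that any closed hypersurface is $C^0$-close to one whose characteristic foliation is gradient-like.

On the symplectic side the corresponding objects are much rarer. Recall that a vector field $Z$ is \emph{gradient-like} for $\phi$ if $d\phi(Z)\geq c\,(|Z|^2+|d\phi|^2)$ for some metric and some positive function $c$. A \emph{Weinstein cobordism} is a compact exact symplectic cobordism whose Liouville vector field is gradient-like for a Morse function having the two ends as its lowest and highest level sets, both regular \cite{CE12}. In dimension $2n$ its handles have index at most $n$. This excludes all non-exact cobordisms, in particular all caps, as well as the Liouville domains with disconnected boundary of McDuff \cite{McD91} and of Massot, Niederkr\"uger and Wendl \cite{MNW13}. Even a Liouville manifold with the right topology need not be Weinstein \cite{Fake}. The introduction of \cite{BCHH} names the absence of a Morse theory as one reason why such manifolds are poorly understood.

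The folds of \cite{BCHH} make a flow gradient-like by inserting both sources and sinks. A Liouville flow expands volume and has no sinks. However, a deleted \emph{divisor}, by which we mean a symplectic submanifold of codimension $2$, behaves like one. For closed integral symplectic manifolds, Giroux \cite{Gi17} showed that the divisors of Donaldson \cite{Do96} have Weinstein complements. We show that a single divisor also suffices in the presence of a boundary, and that it can be kept away from the concave end.

\subsection{Main results}

Throughout, $(W,\omega)$ is a compact symplectic manifold of dimension $2n\geq 4$ with $\p W=Y_-\sqcup Y_+$. Either of $Y_\pm$ may be empty or disconnected. We assume that $Y_-$ is \emph{concave}: a primitive $\lambda_-$ of $\omega$ is given near $Y_-$, and its Liouville vector field points inward.

\begin{definition}
$W$ is a \emph{strong cobordism} from $Y_-$ to $Y_+$ if a primitive $\lambda_+$ with outward Liouville vector field is also given near $Y_+$. Its \emph{completion} $\wh W$ is obtained by attaching the positive half of the symplectization of $Y_+$.

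Extend $\lambda_\pm$ to a $1$-form $\tilde\lambda$ on $W$. The cobordism is \emph{rational} if a positive multiple of $[\omega-d\tilde\lambda]\in H^2(W,\p W;\R)$ is integral. When no $\lambda_+$ is given, rationality refers to the corresponding class in $H^2(W,Y_-;\R)$.
\end{definition}

Liouville cobordisms are rational, since their class is zero. Any strong cobordism becomes rational after a $C^\infty$-small change of $\omega$ supported in the interior.

\begin{theorem}\label{thm:main}
Let $W$ be a rational strong cobordism from $Y_-$ to $Y_+$. There exist
\begin{enumerate}
\item a properly embedded divisor $\wh D\subset \wh W$, disjoint from $Y_-$, which outside a compact set is the cylinder over a contact submanifold $K\subset Y_+$;
\item a primitive $\lambda$ of $\omega$ on $\wh W\setminus \wh D$, equal to $\lambda_-$ near $Y_-$; and
\item a proper Morse function $\phi:\wh W\setminus\wh D\to[0,\infty)$ with finitely many critical points and with regular level set $\phi^{-1}(0)=Y_-$,
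\end{enumerate}
such that the Liouville vector field of $\lambda$ is gradient-like for $\phi$.
\end{theorem}

Thus $\wh W$ consists of finitely many Weinstein handles attached to $Y_-$, together with a neighborhood of the divisor and of the convex end. The next theorem assumes nothing about $Y_+$. It is a symplectic counterpart of the approximation theorem of \cite{BCHH}.

\begin{theorem}\label{thm:arbitrary}
Suppose $W$ is rational, with $Y_+$ arbitrary, and let $U$ be a neighborhood of $Y_+$. There exist a properly embedded divisor $D\subset W\setminus Y_+$ disjoint from $Y_-$, and a primitive $\lambda$ of $\omega$ on $W\setminus(D\cup Y_+)$ equal to $\lambda_-$ near $Y_-$, with the following property. Every compact subset of $W\setminus (D\cup U)$ lies in a Weinstein cobordism $(W',\lambda)\subset W\setminus(D\cup Y_+)$ with negative end $Y_-$.
\end{theorem}

The positive end of the Weinstein cobordism in Theorem \ref{thm:main} has an explicit description.

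\begin{definition}\label{def:mod}
A \emph{divisor over} a closed contact manifold $(Y,\xi)$ consists of:
\begin{enumerate}
\item[(D1)] a closed, possibly empty, contact submanifold $K\subset Y$ with a neighborhood $K\times D^2_{\rho,\vartheta}$ on which $\xi=\ker(\alpha_K+\rho^2d\vartheta)$, such that $\vartheta$ extends to a map $\theta:Y\setminus K\to\R/2\pi\Z$;
\item[(D2)] a strong filling $(D,\omega_D)$ of $K$, possibly with closed components, whose completion $\wh D$ has Liouville form $r_D\,\alpha_K$ on its end;
\item[(D3)] a principal circle bundle $P\to\wh D$ with a connection form $a$ such that $da=\omega_D$, and a trivialization over the end in which $a=r_D\,\alpha_K-d\vartheta$.
\end{enumerate}
Set $y=\rho^2$ on $Y\setminus K$ near $K$, and $y=-1/r_D$ on the end of $P$. In both cases the contact structure is $\ker(\alpha_K+y\,d\vartheta)$. Inserting the hypersurface $\{y=0\}$ gives a closed contact manifold
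\[
Y[D]=(Y\setminus K)\cup (K\times S^1)\cup P,
\]
which we call a \emph{divisorial modification} of $Y$.
\end{definition}

In dimension three, this replaces a neighborhood of a null-homologous transverse link by a circle bundle over a compact surface.

\begin{theorem}\label{thm:criterion}
There is a connected strong cobordism from $Y_-$ to $Y_+$ if and only if there is a connected Weinstein cobordism from $Y_-$ to some divisorial modification of $Y_+$.
\end{theorem}

\subsection{Applications}

Weinstein fillability can be read off from open books \cite{Gi02,GP17}. Strong fillability is a strictly weaker condition, already in dimension three \cite{Gh05}. The case $Y_-=\emptyset$ reduces the second notion to the first.

\begin{corollary}\label{cor:fill}
A closed connected contact manifold is strongly fillable if and only if one of its divisorial modifications is supported by an open book with Weinstein page whose monodromy is a product of positive Dehn twists.
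\end{corollary}

The case $Y_+=\emptyset$ describes symplectic caps.

\begin{corollary}\label{cor:cap}
A rational symplectic cap $W$ of $Y_-$ is the union of a tubular neighborhood of a closed divisor $D$ and a Weinstein cobordism from $Y_-$ to a prequantization bundle over $D$. In particular $(W,D)$ is $(n-1)$-connected.
\end{corollary}

Following Eliashberg, Ganatra and Lazarev \cite{EGL20}, a closed Lagrangian in a Weinstein domain is \emph{regular} if the complement of a cotangent neighborhood is a Weinstein cobordism. Using both ends, we obtain:

\begin{corollary}\label{cor:regular}
Let $V\subset\operatorname{int}W$ be an exact codimension $0$ embedding of Liouville domains. There is a divisor $\wh D\subset\wh W\setminus V$ such that $\wh W\setminus\wh D$ is obtained from $V$ by attaching finitely many Weinstein handles and an open collar. In particular, every closed exact Lagrangian in a Liouville domain is regular in the complement of a divisor.
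\end{corollary}

\begin{remark}
For $\p W=\emptyset$, Theorem \ref{thm:main} is due to Giroux \cite{Gi17}, following Biran \cite{Bi01} in the K\"ahler case. We use Giroux's comparison between the Liouville field of a section $s$ and the gradient of $-\log|s|$, and his ideal boundaries \cite{Gi20}. Our only analytic input is Mohsen's relative form \cite{Mo19} of Donaldson's theorem, whose contact case goes back to \cite{IMP00}. Auroux, Gayet and Mohsen \cite{AGM01} moved divisors off isotropic submanifolds by adding a nonvanishing section, and Mark and Tosun \cite{MT} constructed divisors avoiding Weinstein subdomains. The cobordism in Lemma \ref{lem:handle} is a version of those in \cite{El04,We13,MNW13,LVW}.

The main new point is the concave end, where there is no isotropic skeleton to retract onto. The section we add there has derivatives too large for Donaldson's estimates. We control it by transversality along the contact distribution and a logarithmic cutoff.
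\end{remark}

\begin{remark}
These are structure theorems, and they fall short of the flexibility known in contact topology. They do not say which manifolds carry symplectic structures, or when the divisor can be omitted. We have no bound on the degree of the divisor, so Corollary \ref{cor:fill} does not give a decision procedure.
\end{remark}

\medskip\noindent\emph{Organization.} Section \ref{sec:prelim} contains a criterion for a Liouville field to be gradient-like and the transversality theorem that we use. Sections \ref{sec:concave} and \ref{sec:convex} treat the two ends. Theorems \ref{thm:main} and \ref{thm:arbitrary} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:criterion} and the corollaries in Section \ref{sec:mod}.

\section{A criterion for Weinstein structures}\label{sec:prelim}

\subsection{Gradient-like Liouville fields}

Forms are measured in the operator norm.

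\begin{lemma}\label{lem:gradient}
Let $\Omega$ be a symplectic form and $J$ a compatible almost complex structure, and use the metric $\Omega(\cdot,J\cdot)$. Suppose a function $\phi$ and a $1$-form $\mu$ satisfy
\[
|d\mu-\Omega|\leq\tfrac1{10},\qquad |\mu+d\phi\circ J|\leq\tfrac1{10}|d\phi|.
\]
Then $d\mu$ is symplectic and the Liouville field $Z$ of $\mu$ is gradient-like for $\phi$.
\end{lemma}

\begin{proof}
The form $d\mu$ tames $J$. Since $\iota_{\nabla\phi}\Omega=-d\phi\circ J$, we have
\[
\iota_{Z-\nabla\phi}\,\Omega=(\mu+d\phi\circ J)-\iota_Z(d\mu-\Omega).
\]
Hence $|Z-\nabla\phi|\leq\frac1{10}(|d\phi|+|Z|)$, which gives
\begin{equation}\label{eq:angle}
|Z-\nabla\phi|\leq\tfrac29|d\phi|.
\end{equation}
It follows that $d\phi(Z)\geq\frac14(|Z|^2+|d\phi|^2)$.
\end{proof}

\subsection{Sections and primitives}

Rescale $\omega$ so that the relative class is $2\pi$ times an integral class. Then $-i(\omega-d\tilde\lambda)$ is the curvature of a unitary connection which is trivial near the contact type boundary components. Adding $-i\tilde\lambda$ gives a Hermitian line bundle $(L,\nabla)$ of curvature $-i\omega$, with trivializations near these components in which $\nabla=d-i\lambda_\pm$. Enlarge $W$ slightly to an open symplectic manifold $X$ over which $(L,\nabla)$ extends.

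On the Liouville collars write $\lambda_\pm=r\alpha$, where $Y_\pm=\{r=1\}$ and $\alpha$ is a contact form with Reeb field $R_\alpha$. Let $\xi=\ker\alpha\cap\ker dr$. Choose an $\omega$-compatible $J$ with $J\xi=\xi$ and $J(r\p_r)=R_\alpha$ on the collars, so that
\begin{equation}\label{eq:collar}
-dr\circ J=\lambda_\pm.
\end{equation}
From now on $k$ is a large integer. Unless stated otherwise, norms and distances refer to $g_k=k\omega(\cdot,J\cdot)$, and constants are independent of $k$. Note that $|dr|$ is comparable to $k^{-1/2}$.

A section $s$ of $L^k$ determines a real $1$-form $\lambda_s$ on $\{s\neq0\}$ by
\[
\nabla s=(d\log|s|-i\lambda_s)\,s.
\]
It satisfies $d\lambda_s=k\omega$, and $\lambda_s=k\lambda_\pm-d\arg s$ on the collars. Writing $\db s=\frac12(\nabla s+i\nabla s\circ J)$, we get
\begin{equation}\label{eq:error}
e_s:=\lambda_s-d\log|s|\circ J=-2\operatorname{Im}(\db s/s).
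\end{equation}
A complex linear form has the same norm as its real part. So for every $J$-invariant subspace $T$ of a tangent space,
\begin{equation}\label{eq:lower}
\big|\,d\log|s|\,|_T\big|\geq\frac{\big|\nabla s|_T\big|-2|\db s|}{|s|},\qquad |e_s|\leq\frac{2|\db s|}{|s|}.
\end{equation}
We also recall that if $|\db s|<|\p s|$ along $s^{-1}(0)$, then $s^{-1}(0)$ is a divisor and $\nabla s$ preserves the orientation of its symplectic normal bundle \cite{Do96}.

\subsection{Transverse sections}

A sequence of sections $\sigma=\sigma_k$ of $L^k$ is \emph{asymptotically holomorphic with constant $C$} if
\begin{equation}\label{eq:AH}
|\sigma|,\ |\nabla\sigma|,\ |\nabla^2\sigma|\leq C,\qquad |\db\sigma|,\ |\nabla\db\sigma|\leq Ck^{-1/2}.
\end{equation}

\begin{theorem}[Mohsen {\cite[\S1 and \S2.2]{Mo19}}]\label{thm:mohsen}
Let $Q$ be a closed submanifold of a prequantized almost K\"ahler manifold, which need not be compact. Let $\sigma^0$ be asymptotically holomorphic and let $\epsilon>0$. There are $\eta>0$ and a sequence $\sigma$, with $\sigma-\sigma^0$ asymptotically holomorphic with constant $\epsilon$, such that for large $k$
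\[
\max\big(|\sigma|,\big|\nabla\sigma|_{TQ}\big|\big)\geq\eta\quad\text{on }Q.
\]
If $Q$ is a real hypersurface, $TQ$ may be replaced by $TQ\cap JTQ$.
\end{theorem}

Here ``closed'' means compact without boundary.

\begin{proposition}\label{prop:sigma}
Let $\Sigma\subset W$ be a finite union of level sets of $r$ in the collars. There are $\eta,\delta\in(0,1)$ and an asymptotically holomorphic sequence $\sigma$ such that, for large $k$, at every point of $W$ where $|\sigma|\leq\eta$:
\begin{enumerate}
\item[(T1)] $|\nabla\sigma|\geq\eta$;
\item[(T2)] $\big|\nabla\sigma|_\xi\big|\geq\eta$, if the point is within distance $\delta$ of $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
The double of a slightly larger domain embeds in $X\times\R\subset X\times\C$ as a closed $2n$-manifold containing $W\times\{0\}$. Apply Theorem \ref{thm:mohsen} to it with $\sigma^0=0$, and restrict to $X\times\{0\}$. This gives (T1). Apply the theorem again with $Q=\Sigma$, taking $\epsilon$ small enough that (T1) persists with a smaller $\eta$. This gives (T2) on $\Sigma$. By the $C^2$ bound in \eqref{eq:AH}, it extends to a $\delta$-neighborhood after we decrease $\eta$ once more.
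\end{proof}

\section{The concave end}\label{sec:concave}

In this section we close up the zero set of $\sigma$ before it reaches $Y_-$.

Take a collar $[1,1+5\epsilon]\times Y_-$, let $r_0=1+3\epsilon$, and let $\Sigma_-=\{r=r_0\}$. Let $\sigma$ be given by Proposition \ref{prop:sigma} for some $\Sigma\supset\Sigma_-$. Fix two functions $\beta_0,\beta_1:W\to[0,1]$, independent of $k$, which depend only on $r$ on the collar and are constant outside it. We require that:
\begin{itemize}
\item $\beta_0=1$ for $r\leq1+4\epsilon$, and $\beta_0=0$ outside the collar;
\item $\beta_1=0$ for $r\leq1+\epsilon$, and $\beta_1=1$ for $r\geq1+2\epsilon$ and outside the collar.
\end{itemize}
Using the trivialization of $L^k$ over the collar, define
\begin{equation}\label{eq:s}
h=\beta_0\,e^{-k(r-r_0)},\qquad s=h+\beta_1\sigma,\qquad H=\sqrt k\,h.
\end{equation}
If $Y_-=\emptyset$, then $h=0$ and $s=\sigma$.

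Where $\beta_0=1$ we have $\nabla h=-kh\,(dr+i\lambda_-)$. This form is complex linear by \eqref{eq:collar}, vanishes on $\xi$, and has norm comparable to $H$. Where $\beta_0\neq1$, the section $h$ and its derivatives are exponentially small in $k$. Since $\beta_1\sigma$ is asymptotically holomorphic,
\begin{equation}\label{eq:dbar}
|\db s|,\ |\nabla\db s|=O(k^{-1/2})\quad\text{on all of }W.
\end{equation}
Put
\[
D=s^{-1}(0),\qquad G_0=\{|s|\leq\eta/2\}\cup\{H\geq k^{1/8}\}.
\]

\begin{lemma}\label{lem:good}
For large $k$ we have $|\nabla s|\geq\eta/2$ on $G_0$.
\end{lemma}

\begin{proof}
Where $H\geq k^{1/8}$, the term $\nabla h$ has norm at least a constant times $k^{1/8}$, while $\nabla(\beta_1\sigma)$ is bounded.

Now consider a point with $H<k^{1/8}$ and $|s|\leq\eta/2$. Then $h<k^{-3/8}$, so the point is not in the part $\{r\leq r_0\}$ of the collar. Hence $s=h+\sigma$ nearby, and $|\sigma|\leq\eta$. If the point is within $\delta$ of $\Sigma_-$, then $\nabla s|_\xi=\nabla\sigma|_\xi$, and (T2) applies. Otherwise $h\leq e^{-c\sqrt k}$ for some $c>0$. In that case $|\nabla h|=o(1)$, and (T1) applies.
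\end{proof}

By \eqref{eq:dbar}, it follows that $D$ is a divisor, and it is disjoint from $Y_-$. By \eqref{eq:lower}, the error $e_s$ is small relative to $d\log|s|$ on $G_0\setminus D$. Off $G_0$ we will simply subtract the error from $\lambda_s$. The next lemma shows that this hardly changes the symplectic form.

\begin{lemma}\label{lem:cutoff}
For large $k$ there is a smooth function $\zeta_0:W\to[0,1]$, equal to $1$ off $G_0$ and to $0$ near $D\cup Y_-$, such that
\[
|\zeta_0e_s|=O(k^{-1/2}),\qquad |d(\zeta_0e_s)|=O(1/\log k).
\]
\end{lemma}

\begin{proof}
Fix smooth functions $b_1,b_2:\R\to[0,1]$. Let $b_1=0$ on $(-\infty,\eta/8]$ and $b_1=1$ on $[\eta/4,\infty)$. Let $b_2=1$ on $(-\infty,\frac18]$ and $b_2=0$ on $[\frac14,\infty)$. Set
\[
\zeta_0=b_1(|\sigma|)\;b_2\!\left(\frac{\log H}{\log k}\right),
\]
where the second factor is $1$ if $H=0$. Off $G_0$ we have $H<k^{1/8}$ and $|\sigma|\geq\eta/4$, so $\zeta_0=1$.

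On the support of $\zeta_0$ we have $H\leq k^{1/4}$, and therefore
\[
|s|\geq\eta/8-k^{-1/4}\geq\eta/16,\qquad |\nabla s|=O(k^{1/4}).
\]
In particular the support misses $D\cup Y_-$. By \eqref{eq:error} and \eqref{eq:dbar}, on this set $|e_s|=O(k^{-1/2})$ and
\[
|de_s|=O\left(\frac{|\nabla\db s|}{|s|}+\frac{|\db s|\,|\nabla s|}{|s|^2}\right)=O(k^{-1/4}).
\]
The first factor of $\zeta_0$ has bounded derivative. Where the second factor varies, $d\log H=-k\,dr$ has norm $O(\sqrt k)$. Thus $|d\zeta_0|=O(\sqrt k/\log k)$, and $|d\zeta_0\wedge e_s|=O(1/\log k)$.
\end{proof}

Finally, for $r\leq1+\epsilon$ in the collar we have
\begin{equation}\label{eq:bottom}
\lambda_s=k\lambda_-,\qquad -\log|s|=k(r-r_0).
\end{equation}
Elsewhere $|s|\leq e^{2k\epsilon}+C<e^{3k\epsilon}$. So $-\log|s|$ attains its minimum exactly on $Y_-$, which is a regular level set.

\begin{remark}
Geometrically, $D$ follows $\sigma^{-1}(0)$ until it comes close to $\Sigma_-$. There it turns and runs along $\{\arg\sigma=\pi\}\subset\Sigma_-$, which is a page in Giroux's construction of open books \cite{Gi02}. We do not use this picture.
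\end{remark}

\section{The convex end}\label{sec:convex}

Assume now that $W$ is a strong cobordism, with disjoint collars, and take $\Sigma=\Sigma_-\cup Y_+$ above. Near $Y_+$ we have $s=\sigma$. The Liouville field of $\lambda_s$ need not point outward along $Y_+$. We remedy this by moving $Y_+$ to infinity while keeping $J$ and $s$ fixed.

\subsection{Stretching the collar}

On the collar of $Y_+$ let $t=\sqrt k\,(1-r)$, which is comparable to the distance from $Y_+$. Fix $t_0\in(0,1)$ such that $\{t\leq t_0\}$ lies within $\delta$ of $Y_+$. Fix a smooth nonincreasing function $m(t)$ with $m=1/t$ for $t\leq t_0/2$ and $m=0$ for $t\geq t_0$. On $W^\circ=W\setminus Y_+$ define $\chi=\int_t^\infty m$, extended by zero, and on $W^\circ\setminus D$ set
\[
\phi=\chi-\log|s|,\qquad \lambda'=\lambda_s-d\chi\circ J.
\]
Then $\phi$ is proper and bounded below, and
\begin{equation}\label{eq:sameerror}
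\lambda'+d\phi\circ J=e_s.
\end{equation}
By \eqref{eq:collar}, on the collar we have
\[
\lambda'=\hat r\alpha-d\arg s,\qquad \hat r=(k+\sqrt k\,m)\,r.
\]
The function $\hat r$ has positive derivative in $r$, equals $kr$ for $t\geq t_0$, and tends to $\infty$ at $Y_+$. Hence $\omega'=d\lambda'$ extends over $D$, and the coordinate $\hat r/k$ identifies
\begin{equation}\label{eq:identify}
(W^\circ,\omega')\cong(\wh W,k\omega).
\end{equation}

The structure $J$ is compatible with $\omega'$. On the collar, the metric $g'=\omega'(\cdot,J\cdot)$ is the orthogonal sum of $Ag_k$ on $\xi$ and $Bg_k$ on $\xi^\perp=\langle\p_r,R_\alpha\rangle$, where
\[
A=1+m/\sqrt k,\qquad B=A-r\,m'(t)\geq A\geq1.
\]
Elsewhere $g'=g_k$. Denote the $g'$-norm by $|\cdot|'$. A covector $\gamma$ on the collar satisfies
\begin{equation}\label{eq:norms}
A^{-1/2}\big|\gamma|_\xi\big|\leq|\gamma|'\leq A^{-1/2}|\gamma|,\qquad |\gamma|'\geq B^{-1/2}\big|\gamma|_{\xi^\perp}\big|.
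\end{equation}

\begin{lemma}\label{lem:stretch}
There is $t_1>0$ such that the following holds for large $k$. Let $G=G_0\cup\{t\leq t_1\}$. Then on $(G\cap W^\circ)\setminus D$,
\[
d\phi\neq0\qquad\text{and}\qquad |e_s|'=O(k^{-1/2})\,|d\phi|'.
\]
Moreover $|\db s|'<|\p s|'$ along $D\cap W^\circ$, so this is a divisor for $\omega'$.
\end{lemma}

\begin{proof}
Outside $\{t\leq t_0\}$ this follows from Lemma \ref{lem:good}, \eqref{eq:lower} and \eqref{eq:dbar}.

Suppose $t\leq t_0$ and $|s|\leq\eta/2$. Since $d\chi$ vanishes on $\xi$, (T2), \eqref{eq:lower} and \eqref{eq:norms} give
\[
|d\phi|'\geq\frac{\eta}{2\sqrt A\,|s|},\qquad |e_s|'\leq\frac{O(k^{-1/2})}{\sqrt A\,|s|}.
\]
In the same way $|\p s|'\geq\eta/(2\sqrt A)$, while $|\db s|'\leq O(k^{-1/2})/\sqrt A$.

Suppose instead that $t\leq t_1\leq t_0/2$ and $|s|\geq\eta/2$. Then $d\log|s|$ is bounded, and $\big|d\chi|_{\xi^\perp}\big|\geq c/t$ for some $c>0$. For small $t_1$ this gives $\big|d\phi|_{\xi^\perp}\big|\geq c/(2t)$. As $B\leq3/t^2$, we get $|d\phi|'\geq c/4$, whereas $|e_s|'=O(k^{-1/2})$.
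\end{proof}

\subsection{The Liouville field near infinity}

The following qualitative statement involves neither $k$ nor $J$. Let $(Y,\alpha)$ be a closed contact manifold. On its symplectization, with form $d(r\alpha)$, the Poisson pairing of $1$-forms is
\[
\Pi(\gamma,\gamma')=\gamma(\p_r)\gamma'(R_\alpha)-\gamma(R_\alpha)\gamma'(\p_r)+r^{-1}\Pi_\xi(\gamma,\gamma'),
\]
where $\Pi_\xi$ is the pairing defined by $d\alpha|_\xi$. If $Z$ is the Liouville field of a primitive $\lambda$, then $d\phi(Z)=\Pi(d\phi,\lambda)$.

Call $f=f_1+if_2:Y\to\C$ \emph{positive} if $\Pi_\xi(df_1,df_2)>0$ along $K=f^{-1}(0)$. This means that $K$ is a transversely cut out contact submanifold and that $df$ preserves the orientation of its normal bundle. By (T2) and \eqref{eq:AH}, the function $s|_{Y_+}$ is positive. Write $u=1/r$.

\begin{lemma}\label{lem:corner}
For every positive $f$ and every $M>0$ there is $u_0>0$ with the following property. Let $s(u,\cdot):Y\to\C$ satisfy $|\p_us|\leq M$ and $\|s(u,\cdot)-f\|_{C^1}\leq Mu$. Then on $\{0<u\leq u_0\}$ the set $s^{-1}(0)$ is a divisor. On its complement, the Liouville field $Z$ of $r\alpha-d\arg s$ satisfies
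\[
Z(\log r-\log|s|)>0.
\]
One $u_0$ works for any compact family of such $f$.
\end{lemma}

\begin{proof}
Write $s=s_1+is_2$. Since $|\p_rs|\leq Mu^2$, we have
\[
\Pi(ds_1,ds_2)=u\,\Pi_\xi(df_1,df_2)+O(u^2).
\]
Hence there are $c,c'>0$ such that, for small $u$, we have $\Pi(ds_1,ds_2)\geq cu$ wherever $|s|\leq c'$. This proves the first claim. Next,
\[
Z(\log r-\log|s|)=1-r\p_r\log|s|-\frac{d\arg s(R_\alpha)}{r}+\frac{\Pi(ds_1,ds_2)}{|s|^2}.
\]
The two middle terms are together at most $C'u/|s|$ in absolute value. Where $|s|\geq c'$, the sum is therefore $1+O(u)$. Where $|s|\leq c'$, it is at least
\[
1+u\left(\frac{c}{|s|^2}-\frac{C'}{|s|}\right)\geq1-\frac{C'^2u}{4c}.\qedhere
\]
\end{proof}

\section{Construction of the Weinstein structures}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the notation of Sections \ref{sec:concave} and \ref{sec:convex}.

\step{1}{Correcting the primitive.}
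Let $\zeta=\zeta_0\,b_3(t)$, where $b_3$ is a fixed cutoff equal to $0$ for $t\leq t_1/2$ and to $1$ outside $\{t\leq t_1\}$. Then $\zeta=1$ off $G$, and $\zeta$ has compact support in $W^\circ\setminus(D\cup Y_-)$. Set $\mu=\lambda'-\zeta e_s$. Since $|dt|$ is bounded and $g'\geq g_k$, Lemma \ref{lem:cutoff} gives
\[
|d\mu-\omega'|'=O(1/\log k).
\]
By \eqref{eq:sameerror}, $\mu+d\phi\circ J=(1-\zeta)e_s$. This form vanishes off $G$. By Lemma \ref{lem:stretch} it has norm $O(k^{-1/2})|d\phi|'$ on $G$. Fix $k$ so large that the hypotheses of Lemma \ref{lem:gradient} hold on $W^\circ\setminus D$ for $\Omega=\omega'$, with $\frac1{20}$ in place of $\frac1{10}$.

\step{2}{Making $\phi$ Morse and restoring the symplectic form.}
The critical set of $\phi$ lies in the open set $W^\circ\setminus G$, which is relatively compact in $W^\circ\setminus D$. So the critical set is compact. Choose a $C^\infty$-small function $q$, compactly supported in $W^\circ\setminus G$, such that $\phi+q$ is Morse. Replace $(\phi,\mu)$ by $(\phi+q,\ \mu-dq\circ J)$. The identity $\mu=-d\phi\circ J$ still holds off $G$, so Lemma \ref{lem:gradient} applies. The Liouville field of $\mu$ is now gradient-like for a Morse function with finitely many critical points.

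The form $\mu-\lambda'$ has compact support in $W^\circ\setminus(D\cup Y_-)$, and every convex combination of $d\mu$ and $\omega'$ tames $J$. Moser's argument gives a diffeomorphism $\psi$, supported in the same compact set, with $\psi^*d\mu=\omega'$. The pair $(\psi^*\mu,\psi^*\phi)$ agrees with $(\lambda',\chi-\log|s|)$ near $D\cup\p W$.

\step{3}{Making the divisor cylindrical.}
Near $Y_+$ the function
\[
u=1/\hat r=\frac{t}{(kt+\sqrt k)\,r}
\]
is a smooth collar coordinate on $W$, and $\chi=\log\hat r+v(u)$ with $v$ smooth up to $u=0$. The section $s(u,\cdot)$ is also smooth up to $u=0$.

For small $u_0$ choose a smooth function $\kappa$ with $0\leq\kappa(u)\leq u$ and $0\leq\kappa'\leq2$, which vanishes near $0$ and equals $u$ for $u\geq u_0$. Replace $s(u,\cdot)$ by $s(\kappa(u),\cdot)$ in the formulas for $\lambda'$, $\phi$ and $D$. The function $e^{-v(u)}s(\kappa(u),\cdot)$ satisfies the hypotheses of Lemma \ref{lem:corner}, with $\hat r$ in the role of $r$ and with $M$ independent of $u_0$. So for small $u_0$ the new zero set $\wh D$ is a divisor, and $d\phi(Z)>0$ throughout the modified region. Near infinity $\wh D$ is the cylinder over $K=D\cap Y_+$.

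Finally, use \eqref{eq:identify}, divide the primitive by $k$, and add a constant to $\phi$. The assertions about $Y_-$ follow from \eqref{eq:bottom} and the two sentences after it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arbitrary}]
Choose collars $U_4\Subset U_3\Subset U_2\Subset U_1\Subset U$ of $Y_+$, with $U_1$ disjoint from the collar of $Y_-$. Take $\sigma$ from Proposition \ref{prop:sigma} with $\Sigma=\Sigma_-$, and let $C,\eta$ be its constants. Fix a smooth function $w:W\to(0,1]$, independent of $k$, with $w=1$ off $U_2$ and $w\leq\eta/4C$ on $U_3$. Since $|dw|=O(k^{-1/2})$, the sections $w\sigma$ satisfy \eqref{eq:AH}, (T1) and (T2) with other constants.

Form $s$ from $w\sigma$ as in \eqref{eq:s}, and put $D=s^{-1}(0)\setminus Y_+$. Repeat Step 1 with $\chi=0$, replacing $b_3$ by a fixed function which vanishes near $Y_+$ and equals $1$ off $U_4$. We obtain a Liouville form $\mu$ whose field $Z$ satisfies \eqref{eq:angle} for $\phi=-\log|s|$ off $D\cup\overline U_4$.

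Off $U_2$ the section $s$ is the one formed from $\sigma$ itself. So Lemma \ref{lem:good} and \eqref{eq:lower}, with the original $\eta$, give
\begin{equation}\label{eq:tube}
\big|d|s|\big|\geq\eta/4\quad\text{on}\quad T:=\{0<|s|\leq\eta/2\}\setminus U_2.
\end{equation}
On $\overline U_3$ we have $\phi\geq\log(4/\eta)$. Hence $\{\phi\leq\log(3/\eta)\}$ is compact and disjoint from $\overline U_3$. As in Step 2, make $\phi$ Morse near this set by a very small perturbation supported near its critical points, and hence away from $T$. Choose a regular value $c$ close to $\log(2.5/\eta)$. Then $W_c=\{\phi\leq c\}$ is a Weinstein cobordism with negative end $Y_-$, and it contains $\{|s|\geq\eta/2\}$.

Let $x\notin U_1\cup D\cup W_c$, so that $x\in T$. By \eqref{eq:angle} and \eqref{eq:tube}, as long as the backward trajectory of $x$ stays in $T$, the function $|s|$ increases along it at a definite rate per unit length. This part of the trajectory therefore has length $O(1)$. The distance from $x$ to $U_2$ is at least a constant times $\sqrt k$. So for large $k$ the trajectory enters $W_c$ without meeting $U_2$.

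Now let $F\subset W\setminus(U_1\cup D)$ be compact. Consider the flow of $Z$ in $W\setminus(D\cup\overline U_4)$. It embeds
\[
\{(p,\tau):p\in\phi^{-1}(c),\ 0\leq\tau<\tau_{\max}(p)\},
\]
where the existence time $\tau_{\max}$ is lower semicontinuous. We have just shown that the image contains $F\cap\{\phi\geq c\}$. By compactness, this set lies below the graph of a smooth positive function smaller than $\tau_{\max}$. Adding the region below that graph to $W_c$ adds a collar along which $Z$ flows from one end to the other. The result is a Weinstein cobordism containing $F$.

Lastly, the Moser diffeomorphism $\psi$ of Step 2 is the identity near $D\cup\p W$. It moves points by $o(1)$, since $|\mu-\lambda_s|=o(1)$. It therefore maps $W\setminus(U\cup D)$ into $W\setminus(U_1\cup D)$, and $\lambda=\frac1k\psi^*\mu$ is the required primitive.
\end{proof}

\section{Divisorial modifications}\label{sec:mod}

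We first build a strong cobordism from $Y[D]$ to $Y$. We then show that its concave end is the positive end of the Weinstein cobordism of Theorem \ref{thm:main}.

\subsection{The divisor handle}

Fix a divisor over $Y$ as in Definition \ref{def:mod}, and a contact form $\alpha$ equal to $\alpha_K+\rho^2d\vartheta$ on $\{\rho\leq\rho_0\}$. Let $E\to\wh D$ be the disk bundle $\{|z|^2<\frac12\}$ whose unit circle bundle is $P$, with $\arg z=\vartheta$ over the end. Put $\tau=1-|z|^2$. On $E\setminus\wh D=(\frac12,1)\times P$ consider the Liouville form $\tau a$. In a local trivialization $a=\lambda_D-d\vartheta$, and
\begin{equation}\label{eq:model}
\tau a=(\tau\lambda_D+|z|^2d\vartheta)-d\vartheta.
\end{equation}
The term in parentheses is smooth across $z=0$. Hence $d(\tau a)$ extends to a symplectic form on $E$.

Let $S=\{r>r_1\}$ be an end of the symplectization of $Y$, with $r_1$ large. The formulas
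\begin{equation}\label{eq:glue}
r=\tau r_D,\qquad \rho e^{i\vartheta}=z/\sqrt r
\end{equation}
identify $\{\tau r_D>r_1\}\subset E$ with a neighborhood of the cylinder over $K$ in $S$. Under this identification,
\[
\tau a=r\alpha_K-\tau\,d\vartheta=r\alpha-d\theta.
\]
Gluing $E$ to $S$ gives a symplectic manifold $N\supset\wh D$. The forms $\tau a$ and $r\alpha-d\theta$ combine to a primitive $\lambda_N$ on $N\setminus\wh D$. Near the cylinder over $K$, with $\tau=1-r\rho^2$, its Liouville field is $r\p_r+\tau\p_\tau$.

For large $R$, let $Y_R\subset N\setminus\wh D$ be the closed hypersurface which follows $\{\tau=1-1/R\}$ until $r$ reaches $R$, and then follows $\{r=R\}$ away from $\wh D$. We round the corner in the $(r,\tau)$-plane so that the curve stays transverse to the rays from the origin.

\begin{lemma}\label{lem:handle}
For large $R$, the Liouville field of $\lambda_N$ is transverse to $Y_R$ and points toward $\wh D$ and infinity. The induced contact manifold is $Y[D]$. Hence the compact region of $N$ between $Y_R$ and $\{r=R+1\}$ is a strong cobordism from $Y[D]$ to $Y$.
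\end{lemma}

\begin{proof}
On $E$ and on $\{\rho\leq\rho_0\}$, transversality follows from the formulas above. On the rest of $\{r=R\}$ we have $dr(Z)=R-d\theta(R_\alpha)$, which is positive for large $R$.

Along the curve in the $(r,\tau)$-plane, $y=-\tau/r$ is a coordinate and $\lambda_N/r=\alpha_K+y\,d\vartheta$. On the first leg $y=-1/r_D$, and on the second $y=\rho^2-1/R$. For $0\leq b\leq1/R$, let $M_b$ be the closed contact manifold obtained by gluing
\[
P\cup\big(K\times S^1\times\{0\leq y<\rho_0^2-b\}\big)\qquad\text{to}\qquad\big(Y\setminus\{\rho\leq\rho_0/2\},\ \alpha-b\,d\theta\big)
\]
by $y=\rho^2-b$. For large $R$ all the forms $\alpha-b\,d\theta$ are contact on the indicated set. Thus $M_b$ is a smooth family of closed contact manifolds with $M_0=Y[D]$ and $M_{1/R}=Y_R$, and Gray's theorem applies.

The region in the statement is concave along $Y_R$ for $\lambda_N$, and convex along $\{r=R+1\}$ for $r\alpha$.
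\end{proof}

\subsection{The contact manifold at infinity}

\begin{proposition}\label{prop:end}
For the structure constructed in the proof of Theorem \ref{thm:main}, the level set $\phi^{-1}(c)$ is a divisorial modification of $Y_+$ for all large $c$.
\end{proposition}

\begin{proof}
Replace $(\omega,L)$ by $(k\omega,L^k)$, and use \eqref{eq:identify} to write $r$ for $\hat r$. Extend $L$ over the end of $\wh W$ with the connection $d-ir\alpha$. Outside a compact subset of $\wh W\setminus\wh D$, our pair is then $(\lambda_s,\chi-\log|s|)$, up to an additive constant in the function.

Call a section $s'$ of $L$ \emph{admissible} if:
\begin{itemize}
\item it vanishes transversely exactly along $\wh D$;
\item $\nabla s'$ preserves the orientation of the symplectic normal bundle; and
\item for large $r$ it is a positive function on $Y_+$, independent of $r$.
\end{itemize}
The section $s$ is admissible. For admissible $s'$, let $Z'$ be the Liouville field of $\lambda_{s'}$ and let $\phi'=\chi-\log|s'|$. Then $d\phi'(Z')>0$ outside a compact subset of $\wh W\setminus\wh D$. For large $r$ this is Lemma \ref{lem:corner}, applied to $e^{-v(u)}s'$. Near a compact part of $\wh D$, in a local unitary trivialization,
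\[
d\phi'(Z')=\frac{\Pi(ds'_1,ds'_2)}{|s'|^2}+O\left(\frac1{|s'|}\right),
\]
where $\Pi$ is the Poisson pairing of $\omega$, and the numerator is positive along $\wh D$. Both estimates are uniform in compact families. By Gray's theorem, the contactomorphism type of a high level set is therefore unchanged by a homotopy of admissible sections.

We now homotope $s$ to the model. By the contact neighborhood theorem \cite[Theorem 2.5.15]{Ge08}, $K$ has a neighborhood as in (D1) whose framing is that of $s|_{Y_+}$. Let $P$ be the unit circle bundle of $L|_{\wh D}$. Give it the connection form $a$ which pulls back to $\lambda_\nu$ under each local unit section $\nu$. This satisfies (D3).

Formula \eqref{eq:glue} identifies $E$ with a neighborhood of $\wh D$ over the end. After shrinking the disks, the relative symplectic neighborhood theorem extends this identification over the compact part of $\wh D$, inducing on normal bundles an isomorphism homotopic to $\nabla s$. By \eqref{eq:model}, the pullback of $L|_{\wh D}$ to $E$ has a connection of curvature $-i\omega$ for which the tautological section $z$ has $\lambda_z=\tau a$. This bundle and $L$ have the same curvature and agree on $\wh D$. They are therefore isomorphic near $\wh D$ as bundles with connection. The isomorphism respects the trivializations over the end, where both connections are $d-ir\alpha$.

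The sections $s$ and $z$ have the same zero set and homotopic derivatives along it. So $s$ is homotopic through admissible sections to a section $s'$ which is a positive multiple of $z$ near $\wh D$, and whose restriction to $Y_+$ has argument $\vartheta$ near $K$. Put $\theta=\arg s'|_{Y_+}$. Then $\lambda_{s'}=\lambda_N$ near $\wh D$ and for large $r$.

Fix $c$ with $d\phi'(Z')>0$ on $\{\phi'\geq c\}$. For large $R$ the hypersurface $Y_R$ lies in this set, separates $\{\phi'=c\}$ from infinity, and is outward transverse to $Z'$. The flow of $Z'$ thus gives a contactomorphism from $\{\phi'=c\}$ to $Y_R$. By Lemma \ref{lem:handle}, the latter is $Y_+[D]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Given a connected strong cobordism, perturb $\omega$ in the interior to make it rational, and apply Theorem \ref{thm:main}. Since $\wh D$ has codimension $2$, a high sublevel set of $\phi$ is a connected Weinstein cobordism. Its positive end is $Y_+[D]$ by Proposition \ref{prop:end}.

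Conversely, compose a connected Weinstein cobordism from $Y_-$ to $Y_+[D]$ with the cobordism of Lemma \ref{lem:handle}, rescaling and inserting a piece of symplectization as usual. Every component of the second cobordism meets $Y_+[D]$, so the result is connected.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:fill}]
By Giroux and Pardon \cite{GP17}, every Weinstein domain is deformation equivalent to a Lefschetz fibration over the disk with Weinstein fiber. Its boundary therefore has an open book of the stated form. Conversely, such an open book bounds a Weinstein Lefschetz fibration. The ``only if'' direction now follows from Theorem \ref{thm:criterion} with $Y_-=\emptyset$, and the ``if'' direction from Lemma \ref{lem:handle}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cap}]
Take $Y_+=\emptyset$ in Theorem \ref{thm:main}. Then $D=\wh D$ is closed. Near $D$ the function $\phi$ is $-\log|s|$ up to a constant, so $D\cup\{\phi\geq c\}$ is a tubular neighborhood for large $c$. By Proposition \ref{prop:end}, its boundary is the prequantization bundle $P$. Turned upside down, the Weinstein cobordism $\{\phi\leq c\}$ has handles of index at least $n$. This gives the connectivity statement.
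\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
Exactness means that the two Liouville forms differ on $V$ by an exact form. So $W\setminus\operatorname{int}V$ is a strong cobordism with relative class zero. Apply Theorem \ref{thm:main}. The resulting primitive agrees with that of $V$ near $\p V$, so it extends over $V$. For a closed exact Lagrangian, take $V$ to be a small cotangent disk neighborhood.
\end{proof}

\end{document}
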